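\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\bn}{\{0,1\}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\s}{\operatorname{s}}
\newcommand{\bs}{\operatorname{bs}}
\newcommand{\ndeg}{\operatorname{ndeg}}
\newcommand{\rdeg}{\operatorname{rdeg}}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\OR}{OR}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
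\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Polynomial Relation Between Decision Tree Depth\\
and Approximate Nondeterministic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a total Boolean function has a shallow decision tree whenever both it and its
negation have low approximate nondeterministic degree.  Let $\N(f)$ be the least degree of a
real polynomial whose absolute value is at most $1/2$ on the $0$-inputs of $f$ and at least $1$,
with no upper bound, on the $1$-inputs.  We show that
\[
  \D(f)\;\le\;64\,\N(f)^2\,\N(\neg f)^2\,\min\{\N(f),\N(\neg f)\}^2 .
\]
This proves a conjecture of Kothari, Kovacs-Deak, Wang, and Yang, which was previously known for
special classes of functions.  It gives a common generalization of two polynomial relations, that
between decision trees and approximate degree and that between decision trees and rational degree.

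The argument yields a structure theorem for polynomial threshold functions.  If $f$ has threshold
degree $d$, then $\AND_k$ or $\OR_k$, for some $k\ge\sqrt{\D(f)}/(2d)$, can be obtained from $f$
by substituting constants and literals.  Up to a polynomial, therefore, large threshold degree and
large $\AND$ or $\OR$ minors are the only obstructions to a shallow decision tree.

The main step is to show that a long run of an algorithm that repeatedly queries certificates
produces such a minor.  We do not determine the optimal exponent.  Our upper bound is $6$, and
the recent quartic separation between certificate complexity and approximate degree gives a
lower bound of $4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For total Boolean functions, a low-degree polynomial approximation forces the existence of a
shallow decision tree \cite{NS,BBCMW}.  This fact underlies the polynomial relations between
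deterministic, randomized, and quantum query complexity.  Its quantitative form is now settled.
The decision tree depth $\D(f)$ is at most quartic in the approximate degree $\adeg(f)$
\cite{ABKRT}, and Balodis \cite{Bal} and Pabbaraju \cite{Pab} showed that even the certificate
complexity $\C(f)$ reaches this ceiling up to logarithmic factors.

This paper asks how little of the approximation is needed for a polynomial ceiling to exist.  An
approximating polynomial is controlled on both sides of $f$.  A sign-representing polynomial is
controlled on neither, and it gives no ceiling at all, as $\OR_n$ shows.  Between the two lies
one-sided approximation, in which the polynomial must be small on one side and may be arbitrarily
large on the other.  We show that one such polynomial for each side is enough.

\subsection{Background}\label{sec:background}

\paragraph{Approximate nondeterministic degree.}
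For $0\le\eps<1$, let $\N_\eps(f)$ be the least degree of a real polynomial $p$ with
\begin{equation}\label{eq:def}
  |p(x)|\le\eps\ \text{ if }f(x)=0,
  \qquad
  |p(x)|\ge1\ \text{ if }f(x)=1 .
\end{equation}
We write $\N:=\N_{1/2}$.  Taking powers of $p$ shows that all constants $\eps\in(0,1)$ give the
same measure up to a constant factor.  In the same sense, $\N$ is the \emph{one-sided approximate
degree} used in communication complexity, circuit lower bounds, and learning \cite{GS,BT,KT}.
Rescaling a $1/3$-approximant gives
\begin{equation}\label{eq:two-sided}
  \max\{\N(f),\N(\neg f)\}\ \le\ \adeg(f),
\end{equation}
and the gap can be large.  For majority, the left side is $O(\sqrt n)$ and the right side is
$\Theta(n)$.

\paragraph{The exact case.}
At $\eps=0$ we obtain the \emph{nondeterministic degree} $\ndeg(f)=\N_0(f)$ \cite{dW}.  The maximum
of $\ndeg(f)$ and $\ndeg(\neg f)$ is the \emph{rational degree} $\rdeg(f)$.  Whether rational
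degree is polynomially related to degree was a question of Fortnow, recorded by Nisan and Szegedy
\cite{NS}.  It stayed open for three decades, until Kothari, Kovacs-Deak, Wang, and Yang
\cite{KKWY} bounded $\D(f)$ by a polynomial in $\rdeg(f)$.  They conjectured that exactness is
unnecessary.
\begin{quote}
\textbf{Conjecture \cite{KKWY}.}  For each constant $\eps<1$, every total Boolean function $f$
satisfies $\adeg(f)\le\mathrm{poly}\bigl(\N_\eps(f),\N_\eps(\neg f)\bigr)$.
\end{quote}
Pednekar and Podder \cite{PP} proved the conjecture for several classes of functions, including
the symmetric ones.

\paragraph{Two obstacles.}
Neither of the known routes to a decision tree applies as it stands.  The route for approximate
degree starts from $\bs(f)=O(\adeg(f)^2)$, where $\bs$ is block sensitivity.  The analogous
inequality is false here, since even sensitivity can be nearly cubic in
$\max\{\N(f),\N(\neg f)\}$.  The route for rational degree measures progress by the degree of an
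exact nondeterministic polynomial.  Such a polynomial cannot be obtained by rounding an
approximate one, since there are functions with $\N(f)=O(1)$ and $\ndeg(f)=\Omega(n)$.  Both
examples are given in Section~\ref{sec:separations}.

\subsection{Our results}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $f:\bn^n\to\bn$ be a total function and let $0\le\eps<1$.  Put $a:=\N_\eps(f)$ and
$b:=\N_\eps(\neg f)$.  Then
\[
  \D(f)\ \le\ \frac{8}{(1-\eps)^3}\;a^2\,b^2\,\min\{a,b\}^2 .
\]
\end{theorem}

\noindent
Since $\adeg(f)\le\D(f)$, this proves the conjecture.  Conversely, $a,b\le\D(f)$, so
$\max\{\N(f),\N(\neg f)\}$ is polynomially related to all the standard query measures.  The bound
has no dependence on $n$, and it stays polynomial when $1-\eps$ is inverse polynomial in $a$ and
$b$.

The theorem has a consequence for quantum algorithms that accept only rarely.  An
\emph{$\mathsf{SBQP}$ algorithm} for $f$ \cite{Kup,AKKT} is a quantum query algorithm for which
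there is an $\alpha>0$, however small, such that $1$-inputs are accepted with probability at least
$\alpha$ and $0$-inputs with probability at most $\alpha/2$.

\begin{corollary}\label{cor:sbqp}
If a total function $f$ and its negation both have $\mathsf{SBQP}$ algorithms making $T$ queries,
then $\D(f)=O(T^6)$.
\end{corollary}

Our second theorem drops all control on the size of the polynomial.  Let $\deg_\pm(f)$ be the
threshold degree of $f$.  Let $t_1(f)$ be the largest $k$ such that $\AND_k$ arises from $f$ by
replacing each variable with a constant or a literal, and define $t_0(f)$ in the same way with
$\OR_k$.

\begin{theorem}\label{thm:dichotomy}
Every total Boolean function $f$ satisfies
\[
  \max\{\deg_\pm(f),\,t_0(f),\,t_1(f)\}\ \le\ \D(f)\ \le\
  2\,\deg_\pm(f)^2\,\bigl(t_0(f)^2+t_1(f)^2\bigr).
\]
\end{theorem}

\noindent
None of the three parameters can be omitted.  Parity has $t_0=t_1=1$, while $\AND_n$ and $\OR_n$
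have threshold degree $1$ and one of $t_0,t_1$ equal to $1$.  All three functions have $\D=n$.

\paragraph{What remains open.}
We fall short of a tight exponent.  By \eqref{eq:two-sided} and \cite[Thm.~1.1]{Bal}, there are
total functions with $\D(f)\ge\C(f)=\Omt\bigl(\max\{\N(f),\N(\neg f)\}^4\bigr)$.  The best exponent
in Theorem~\ref{thm:main} thus lies between $4$ and $6$, and we do not know its value.  The theorem
is tight when $\min\{a,b\}$ is constant, as $\AND_n$ shows.

\subsection{Proof overview}\label{sec:overview}

The proof is short and elementary.  We describe it for constant $\eps$.  Let $p$ and $q$ be
polynomials as in \eqref{eq:def} for $f$ and $\neg f$, of degrees $a$ and $b$.

\paragraph{One small certificate.}
At a point where $|q|$ is largest, $q$ behaves like a bounded polynomial.  Such a point is a
$0$-input, and Markov's inequality bounds its block sensitivity by $O(b^2)$.  On the subcube
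spanned by a minimal sensitive block, $f$ has a single $1$-input.  There $p$ is an ordinary
approximation of $\AND$, so the block has size $O(a^2)$.  Together these give a $0$-certificate of
size $O(a^2b^2)$, and the same holds in every restriction that has a $0$-input.

\paragraph{A long run produces a minor.}
The algorithm queries such a certificate, restricts $f$ to the answers, and repeats.  Suppose it
runs for $k$ rounds, and take a $1$-input $y$ that was still possible before the last round.  Then
$y$ disagrees with each of the $k$ certificates on a nonempty block, and these blocks are disjoint.
The usual analysis notes that each block is sensitive at $y$.  That is of no use here, because $y$
need not be a maximum of $p$.  We observe that flipping \emph{any nonempty collection} of the
blocks gives a $0$-input.  The earliest flipped block completes its certificate, and the later
blocks do not touch any variable on which that certificate depends.  So $f$ contains $\AND_k$ as a
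minor.

\paragraph{Bounding the minor.}
On this minor $y$ is the only $1$-input, so it is automatically the maximum of $|p|$.  Markov's
inequality gives $k=O(a^2)$, and the total cost is $O(a^4b^2)$.

\subsection{Related work}\label{sec:related}

The closest earlier work is \cite{KKWY}.  From it we take the idea of applying the Nisan--Szegedy
argument at a maximum of the polynomial, in order to find one input of low block sensitivity in
each restriction.  The passage from minimal sensitive blocks to certificates is due to Nisan
\cite{Nis}, and the strategy of repeatedly querying certificates is that of Beals et al.\
\cite{BBCMW}.  The number of rounds is bounded by block sensitivity in \cite{BBCMW} and by
nondeterministic degree in \cite{KKWY}.  Our addition is to bound both the number of rounds and the
size of the blocks by $t_0$ and $t_1$.  These parameters are at most block sensitivity, and unlike
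block sensitivity each is controlled by a single one-sided approximation.

In the two special cases that Theorem~\ref{thm:main} unifies, better exponents are known, namely
$\D(f)=O(\adeg(f)^4)$ \cite{ABKRT} and $\deg(f)=\Ot(\rdeg(f)^3)$ \cite{KKWY}.  We do not improve
either bound.

\subsection{Organization}\label{sec:org}

Section~\ref{sec:prelim} gives the definitions and the one analytic inequality that we use.
Section~\ref{sec:trees} is combinatorial and builds decision trees for functions without large
minors.  Section~\ref{sec:poly} derives the required bounds from polynomials, and
Section~\ref{sec:assembly} proves the theorems.  Section~\ref{sec:separations} contains the
examples mentioned above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity measures}\label{sec:measures}

All functions are total, and all polynomials are real and are evaluated on the Boolean cube.  We
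write $[k]:=\{1,\dots,k\}$ and $|x|$ for Hamming weight.  The symbols $\Ot$ and $\Omt$ hide
polylogarithmic factors.

\paragraph{Blocks and certificates.}
For $x\in\bn^n$ and $B\subseteq[n]$, let $x^B$ be $x$ with the bits in $B$ flipped.  The block $B$
is \emph{sensitive} at $x$ if $f(x^B)\ne f(x)$, and it is a \emph{minimal} sensitive block if no
proper subset of it is sensitive at $x$.  We write $\bs(f,x)$ for the largest number of pairwise
disjoint sensitive blocks at $x$, and $\s(f,x)$ for the number of sensitive singletons.  Their
maxima over $x$ are $\bs(f)$ and $\s(f)$.  For $v\in\bn$, a \emph{$v$-certificate} is a partial
assignment on all of whose completions $f$ equals $v$.  Its \emph{size} is the number of variables
it fixes.  We write $\C(f,x)$ for the least size of a certificate consistent with $x$, and $\C(f)$
for the maximum of $\C(f,x)$ over $x$.

\paragraph{Trees and degrees.}
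$\D(f)$ is the least depth of a decision tree computing $f$.  The \emph{approximate degree}
$\adeg(f)$ is the least degree of a polynomial within $1/3$ of $f$ at every input.  The
\emph{threshold degree} $\deg_\pm(f)$ is the least degree of a polynomial that is positive on
$f^{-1}(1)$ and negative on $f^{-1}(0)$.  A decision tree gives an exact polynomial of degree at
most its depth, so these degrees and $\N_\eps(f)$ are all at most $\D(f)$.

\paragraph{Minors.}
Given blocks $B_1,\dots,B_k$ and a set $S\subseteq[k]$, put $B_S:=\bigcup_{j\in S}B_j$.

\begin{definition}\label{def:isolate}
Pairwise disjoint nonempty blocks $B_1,\dots,B_k$ \emph{isolate} the input $x$ if
\[
  f\bigl(x^{B_S}\bigr)\ne f(x)\qquad\text{for every nonempty }S\subseteq[k].
\]
For $v\in\bn$, let $t_v(f)$ be the largest number of blocks that isolate some $x\in f^{-1}(v)$.
We set $t_v(f):=0$ if $f$ is constant.
\end{definition}

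\noindent
This agrees with the definition in the introduction.  A substitution of constants and literals in
variables $z_1,\dots,z_k$ amounts to a base point $x$ together with the disjoint blocks of
positions assigned to the $z_j$.  It yields $\AND_k$ or $\OR_k$, up to negating inputs, exactly when
a single assignment to $z$ gives a value different from all the others.  Isolating blocks are
sensitive, so
\begin{equation}\label{eq:t-bs}
  t_v(f)\ \le\ \bs(f)\ \le\ \D(f).
\end{equation}

A \emph{restriction} of $f$ is a function obtained by fixing some of its variables.  None of
$\N_\eps(f)$, $\N_\eps(\neg f)$, $\deg_\pm(f)$, $t_0(f)$, and $t_1(f)$ increases under restriction.
Indeed, polynomials can be restricted, and blocks that isolate an input of a restriction also
isolate the corresponding input of $f$.

\subsection{Markov's inequality at a maximum}\label{sec:markov}

We use Markov's inequality in the following form \cite{Che}.  If a univariate polynomial $h$ of
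degree at most $d$ satisfies $|h|\le1$ on $[0,1]$, then $|h'|\le2d^2$ on $[0,1]$.  The next lemma is
a version of the Nisan--Szegedy argument \cite{NS}, applied at a maximum as in \cite{KKWY}.

\begin{lemma}\label{lem:markov}
Let $p$ be a polynomial of degree at most $d$, let $x$ be an input with $p(x)\ne0$, let
$B_1,\dots,B_k$ be pairwise disjoint blocks, and let $0\le\eps<1$.  Suppose that
\begin{enumerate}
  \item $|p(x^{B_S})|\le|p(x)|$ for every $S\subseteq[k]$, and
  \item $p(x^{B_j})/p(x)\le\eps$ for every $j\in[k]$.
\end{enumerate}
Then $k\le 2d^2/(1-\eps)$.
\end{lemma}

\begin{proof}
For $z\in\bn^k$ let $r(z):=p(x^{B_S})/p(x)$, where $S=\{j:z_j=1\}$.  Each coordinate of $x^{B_S}$
is a constant, some $z_j$, or some $1-z_j$.  Hence the multilinear polynomial representing $r$ has
degree at most $d$.  Put $h(u):=r(u,\dots,u)$.  For $u\in[0,1]$, this is the expectation of $r(z)$
when the $z_j$ are independent and equal to $1$ with probability $u$.  By item~1, $|h|\le1$ on
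$[0,1]$.  By multilinearity and item~2,
\[
  h'(0)\ =\ \sum_{j=1}^k\bigl(r(e_j)-r(0)\bigr)\ \le\ -k(1-\eps),
\]
where $e_j$ is the $j$th unit vector.  Markov's inequality gives $k(1-\eps)\le2d^2$.
\end{proof}

\section{Decision trees for functions without large minors}\label{sec:trees}

No polynomials appear in this section.  Its outcome is the following statement.

\begin{theorem}[Combinatorial bound]\label{thm:comb}
Let $f$ be a total Boolean function and let $\beta\ge0$.
\begin{enumerate}
  \item If every nonconstant restriction $g$ of $f$ has a $0$-input $x$ with $\bs(g,x)\le\beta$,
  then $\D(f)\le\beta\,t_1(f)^2$.
  \item If every nonconstant restriction $g$ of $f$ has an input $x$, of either value, with
  $\bs(g,x)\le\beta$, then $\D(f)\le\beta\,\bigl(t_0(f)^2+t_1(f)^2\bigr)$.
\end{enumerate}
\end{theorem}

\subsection{Certificates from minimal blocks}

The first lemma is Nisan's argument \cite{Nis}, with $t_{1-v}$ in place of sensitivity.

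\begin{lemma}\label{lem:cert}
If $g(x)=v$, then $\C(g,x)\le\bs(g,x)\cdot t_{1-v}(g)$.
\end{lemma}

\begin{proof}
Let $B$ be a minimal sensitive block at $x$.  Then $g(x^B)=1-v$.  Flipping any nonempty subset of
$B$ in $x^B$ produces $x^{B'}$ for a proper subset $B'$ of $B$, and $g(x^{B'})=v$ by minimality.
The $|B|$ singletons contained in $B$ therefore isolate $x^B$, so $|B|\le t_{1-v}(g)$.

Now choose a maximal family of pairwise disjoint minimal sensitive blocks at $x$, and let $U$ be
their union.  The family has at most $\bs(g,x)$ members, so $|U|\le\bs(g,x)\,t_{1-v}(g)$.  Suppose
that some $x'$ agrees with $x$ on $U$ and has $g(x')\ne v$.  The set on which $x$ and $x'$ differ is
then a sensitive block disjoint from $U$.  It contains a minimal sensitive block, contradicting the
maximality of the family.  Thus $x$ restricted to $U$ is a $v$-certificate.
\end{proof}

\subsection{The number of rounds}

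Consider any algorithm of the following form.  It maintains the restriction $g$ of $f$ determined
by the answers received so far.  If $g$ is constant, it outputs that constant.  Otherwise it
performs a \emph{round}: it selects a certificate of $g$ and queries all the variables that the
certificate fixes.  We call this a \emph{$v$-round} if the selected certificate is a
$v$-certificate.  A certificate of a nonconstant function is nonempty, so the algorithm terminates,
and its output is correct.

\begin{lemma}[Rounds give a minor]\label{lem:rounds}
On every input and for each $v\in\bn$, the algorithm performs at most $t_{1-v}(f)$ $v$-rounds.
\end{lemma}

\begin{proof}
Fix an execution.  Let $\rho_i$ be the certificate selected in round $i$, and let $T_i$ be the set
of variables it fixes.  Since $\rho_i$ is a certificate of the current restriction, it involves only
variables that have not yet been queried.  The sets $T_i$ are therefore pairwise disjoint.  If round
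$i$ is a $v$-round, then
\begin{equation}\label{eq:force}
  \text{$f(w)=v$ whenever $w$ agrees with the answers on $T_1\cup\dots\cup T_{i-1}$
  and with $\rho_i$ on $T_i$.}
\end{equation}

Let $i_1<\dots<i_k$ be the $v$-rounds, and assume $k\ge1$.  At the start of round $i_k$ the current
restriction is nonconstant.  Hence there is an input $y$ that agrees with the answers on
$T_1\cup\dots\cup T_{i_k-1}$ and has $f(y)=1-v$.  For $j\in[k]$, define
\[
  B_j\ :=\ \{\,\ell\in T_{i_j}:\ y_\ell\ne\rho_{i_j}(\ell)\,\}.
\]
These blocks are pairwise disjoint.  Each of them is nonempty, since otherwise \eqref{eq:force}
would give $f(y)=v$.

Let $S\subseteq[k]$ be nonempty, let $j:=\min S$, and put $w:=y^{B_S}$.  Every flipped variable lies
in a set $T_i$ with $i\ge i_j$.  On $T_1\cup\dots\cup T_{i_j-1}$, therefore, $w$ agrees with $y$ and
hence with the answers.  Inside $T_{i_j}$ exactly the variables of $B_j$ are flipped, so there $w$
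agrees with $\rho_{i_j}$.  By \eqref{eq:force}, $f(w)=v$.  Thus $B_1,\dots,B_k$ isolate $y$, and
$k\le t_{1-v}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
In each round, take the input $x$ of the current restriction $g$ that the hypothesis provides, and
select a smallest certificate consistent with it.  If $g(x)=v$, this is a $v$-round.  By
Lemma~\ref{lem:cert} it makes at most $\beta\,t_{1-v}(g)\le\beta\,t_{1-v}(f)$ queries.  By
Lemma~\ref{lem:rounds}, the $v$-rounds together make at most $\beta\,t_{1-v}(f)^2$ queries.  In
item~1 there are only $0$-rounds, and in item~2 we add the bounds for $v=0$ and $v=1$.
\end{proof}

\section{Bounds from one-sided polynomials}\label{sec:poly}

We now apply Lemma~\ref{lem:markov} three times.

\begin{proposition}[Minors are small]\label{prop:minor}
For every $f$ and every $0\le\eps<1$,
\[
  t_1(f)\ \le\ \frac{2\,\N_\eps(f)^2}{1-\eps}.
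\]
\end{proposition}

\begin{proof}
Let $p$ satisfy \eqref{eq:def} and have degree $\N_\eps(f)$.  Let $B_1,\dots,B_k$ isolate a
$1$-input $x$.  Then $|p(x)|\ge1$, while for each nonempty $S$ we have
$|p(x^{B_S})|\le\eps\le\eps|p(x)|$.  Both hypotheses of Lemma~\ref{lem:markov} follow.
\end{proof}

\begin{proposition}[An input of low block sensitivity]\label{prop:point}
Let $g$ be a nonconstant Boolean function and let $0\le\eps<1$.
\begin{enumerate}
  \item Some $0$-input $x$ satisfies $\bs(g,x)\le2\,\N_\eps(\neg g)^2/(1-\eps)$.
  \item \textup{(\cite{KKWY}.)}  Some input $x$ satisfies $\bs(g,x)\le2\deg_\pm(g)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, let $q$ satisfy \eqref{eq:def} for $\neg g$ and have degree $\N_\eps(\neg g)$.  Let $x$
maximize $|q|$ over the cube.  Since $g$ has a $0$-input, $|q(x)|\ge1>\eps$, and so $g(x)=0$.  If $B$
is sensitive at $x$, then $|q(x^B)|\le\eps\le\eps|q(x)|$.  Lemma~\ref{lem:markov} therefore applies
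to every family of disjoint sensitive blocks at $x$.

For item~2, let $p$ sign-represent $g$ with degree $\deg_\pm(g)$, and let $x$ maximize $|p|$.  If $B$
is sensitive at $x$, then $p(x^B)/p(x)<0$.  Apply Lemma~\ref{lem:markov} with $\eps=0$.
\end{proof}

\begin{remark}\label{rem:quartic}
Let $f$ be nonconstant.  Lemma~\ref{lem:cert} and the two propositions, applied to $f$ and to
$\neg f$, give $f$ both a $0$-certificate and a $1$-certificate of size at most $4a^2b^2/(1-\eps)^2$,
where $a$ and $b$ are as in Theorem~\ref{thm:main}.  So the quartic bound does hold for the cheapest
certificates.  The further factor $\min\{a,b\}^2$ in the theorem comes from the number of rounds.
\end{remark}

\section{Proof of the main theorems}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every nonconstant restriction $g$ of $f$ has $\N_\eps(\neg g)\le b$.  By
Proposition~\ref{prop:point}(1), the hypothesis of Theorem~\ref{thm:comb}(1) holds with
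$\beta=2b^2/(1-\eps)$.  Together with Proposition~\ref{prop:minor}, this gives
\[
  \D(f)\ \le\ \frac{2b^2}{1-\eps}\cdot\Bigl(\frac{2a^2}{1-\eps}\Bigr)^{2}
  \ =\ \frac{8\,a^4b^2}{(1-\eps)^3}.
\]
Applying the same bound to $\neg f$ exchanges $a$ and $b$.  The smaller of the two bounds is the one
claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sbqp}]
The acceptance probability of a quantum algorithm making $T$ queries is a polynomial of degree at
most $2T$ \cite{BBCMW}.  Dividing it by $\alpha$ gives a polynomial satisfying \eqref{eq:def} with
$\eps=1/2$.  Hence $\N(f),\N(\neg f)\le2T$, and Theorem~\ref{thm:main} gives
$\D(f)\le64\,(2T)^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The lower bound follows from \eqref{eq:t-bs} and $\deg_\pm(f)\le\D(f)$.  For the upper bound,
Proposition~\ref{prop:point}(2) verifies the hypothesis of Theorem~\ref{thm:comb}(2) with
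$\beta=2\deg_\pm(f)^2$.
\end{proof}

The same method handles functions with any number of values, and the number of values does not enter
the bound.

\begin{theorem}[Partitions of the cube]\label{thm:multi}
Let $F:\bn^n\to\Lambda$, let $0\le\eps<1$, and for $\lambda\in\Lambda$ let $f_\lambda$ be the
indicator of $F^{-1}(\lambda)$.  If $\N_\eps(f_\lambda)\le a$ for every $\lambda$, then
$\D(F)\le16\,a^6/(1-\eps)^3$.
\end{theorem}

\begin{proof}
Put $\tau:=2a^2/(1-\eps)$.  By Proposition~\ref{prop:minor}, $t_1(f_\lambda)\le\tau$ for every
$\lambda$.

\emph{Cost of a round.}  Let $G$ be a nonconstant restriction of $F$ and let $\lambda$ be one of its
values.  Apply Proposition~\ref{prop:point}(1) to the corresponding restriction of $\neg f_\lambda$.
This gives an $x$ with $G(x)=\lambda$ that has at most $\tau$ disjoint sensitive blocks.  Let $B$ be
a minimal sensitive block at $x$ and put $\mu:=G(x^B)$.  The singletons in $B$ isolate $x^B$ as a
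$1$-input of $f_\mu$, so $|B|\le\tau$.  As in Lemma~\ref{lem:cert}, a maximal disjoint family of such
blocks yields a certificate of size at most $\tau^2$ for the value $\lambda$.  In each round we query
such a certificate.

\emph{Number of rounds.}  Suppose that an execution has $L\ge1$ rounds.  At the start of round $L$
there are inputs $y$ and $y'$, both consistent with the answers, with $F(y)\ne F(y')$.  The value of
each selected certificate differs from at least one of $F(y)$ and $F(y')$.  We may therefore assume
that at least $L/2$ of these values differ from $F(y)$.  For each such round, take the block on which
$y$ disagrees with the certificate.  As in Lemma~\ref{lem:rounds}, flipping a nonempty collection of
these blocks gives $F$ the value of the earliest corresponding certificate, which is not $F(y)$.  The
blocks thus isolate $y$ as a $1$-input of $f_{F(y)}$, and $L/2\le\tau$.

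The total number of queries is at most $2\tau^3=16a^6/(1-\eps)^3$.
\end{proof}

\section{Separations}\label{sec:separations}

The examples in this section show that the hypothesis of Theorem~\ref{thm:main} is weaker than the
hypotheses of the two results it generalizes.  The first is well known; see \cite{KT}.

\begin{proposition}\label{prop:maj}
Let $f$ be majority on $n=2k+1\ge3$ bits.  Then $\N(f),\N(\neg f)=O(\sqrt n)$, whereas
$\adeg(f)=\Theta(n)$.
\end{proposition}

\begin{proof}
Let $T_d$ be the Chebyshev polynomial of degree $d:=\lceil\sqrt{k/2}\,\rceil$, and put
$p(x):=\tfrac12T_d(2|x|/k-1)$.  If $|x|\le k$, then $|p(x)|\le1/2$.  On $[1,\infty)$ the polynomial
$T_d$ is increasing and convex, with $T_d(1)=1$ and $T_d'(1)=d^2$.  So if $|x|\ge k+1$, then
$p(x)\ge\tfrac12(1+2d^2/k)\ge1$.  Complementing the input gives a polynomial for $\neg f$.  The
approximate degree of majority was determined by Paturi \cite{Pat}.
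\end{proof}

\begin{proposition}[Nearly cubic sensitivity]\label{prop:cubic}
For each $k\ge2$ there is a total function $f$ with $\s(f)=k^3$, $\N(f)\le k$, and
$\N(\neg f)=O(k\log k)$.
\end{proposition}

\begin{proof}
The input consists of $k$ strings $x_1,\dots,x_k$ of $k^2$ bits each.  Let $f(x)=1$ iff no $x_j$ has
Hamming weight exactly $1$.  All $k^3$ variables are sensitive at the all-zero input.  The polynomial
$\prod_j(1-|x_j|)$ is integer-valued and vanishes exactly on $f^{-1}(0)$, so $\N(f)\le k$.

The predicate $[\,|u|=1\,]$ on $k^2$ bits has approximate degree $O(k)$ \cite{Pat}.  By error
reduction \cite{BNRW}, it has an approximant $e$ of degree $O(k\log k)$, with values in $[0,1]$ and
error at most $1/(4k)$.  The polynomial $\tfrac43\sum_je(x_j)$ is at least $1$ when $f(x)=0$, and it
lies in $[0,1/3]$ when $f(x)=1$.
\end{proof}

\begin{proposition}[One side cannot be made exact]\label{prop:code}
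For infinitely many $n$ there is a total function $f$ on $n$ bits with $\N(f)=O(1)$ and
$\ndeg(f)=\Omega(n)$.
\end{proposition}

\begin{proof}
We use the existence of good low-density parity-check codes \cite{SS}.  There are constants
$c,\rho,\delta>0$ such that, for infinitely many $n$, some linear code
$\mathcal C\subseteq\mathbb F_2^n$ has dimension at least $\rho n$, has minimum distance at least
$\delta n$, and is defined by parity checks on at most $c$ coordinates each.  Let $f(x)=0$ iff $x$ is
a nonzero codeword.

The number $V(x)$ of checks violated by $x$ is a polynomial of degree at most $c$.  Choose a constant
$K$ with $(1-\delta)^K\le1/2$, and put
\[
  p(x)\ :=\ V(x)+\bigl(1-|x|/n\bigr)^K .
\]
Then $p(0)=1$, we have $p\ge1$ outside $\mathcal C$, and $0\le p\le1/2$ on the nonzero codewords.
Hence $\N(f)=O(1)$.

Suppose that $q$ has degree $d$ and vanishes exactly on $f^{-1}(0)$.  It is a linear combination of
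the characters $(-1)^{\sum_{i\in S}x_i}$ with $|S|\le d$, each of which restricts to a character of
the group $\mathcal C$.  On $\mathcal C$, the function $q$ is a nonzero multiple of the indicator of
$0$, whose Fourier expansion contains all $|\mathcal C|$ characters.  Therefore
$\sum_{i\le d}\binom ni\ge2^{\rho n}$, and $d=\Omega(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKRT}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao, and A.~Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem.
In \emph{Proc.\ 53rd STOC}, 2021.

\bibitem{AKKT}
S.~Aaronson, R.~Kothari, W.~Kretschmer, and J.~Thaler.
Quantum lower bounds for approximate counting via Laurent polynomials.
In \emph{Proc.\ 35th CCC}, 2020.

\bibitem{Bal}
K.~Balodis.
An optimal separation between certificate complexity and approximate degree.
arXiv:2608.30351, 2026.

\bibitem{BBCMW}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
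Quantum lower bounds by polynomials.
\emph{Journal of the ACM}, 48(4):778--797, 2001.

\bibitem{BNRW}
H.~Buhrman, I.~Newman, H.~R\"ohrig, and R.~de~Wolf.
Robust polynomials and quantum algorithms.
\emph{Theory of Computing Systems}, 40(4):379--395, 2007.

\bibitem{BT}
M.~Bun and J.~Thaler.
Hardness amplification and the approximate degree of constant-depth circuits.
In \emph{Proc.\ 42nd ICALP}, 2015.

\bibitem{Che}
E.~W. Cheney.
\emph{Introduction to Approximation Theory}.
McGraw-Hill, 1966.

\bibitem{GS}
D.~Gavinsky and A.~A. Sherstov.
A separation of NP and coNP in multiparty communication complexity.
\emph{Theory of Computing}, 6:227--245, 2010.

\bibitem{KT}
V.~Kanade and J.~Thaler.
Distribution-independent reliable learning.
In \emph{Proc.\ 27th COLT}, 2014.

\bibitem{KKWY}
R.~Kothari, M.~Kovacs-Deak, D.~Wang, and R.~Z. Yang.
Rational degree is polynomially related to degree.
arXiv:2601.08727, 2026.

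\bibitem{Kup}
G.~Kuperberg.
How hard is it to approximate the Jones polynomial?
\emph{Theory of Computing}, 11:183--219, 2015.

\bibitem{Nis}
N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM Journal on Computing}, 20(6):999--1007, 1991.

\bibitem{NS}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity}, 4:301--313, 1994.

\bibitem{Pab}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem{Pat}
R.~Paturi.
On the degree of polynomials that approximate symmetric Boolean functions.
In \emph{Proc.\ 24th STOC}, 1992.

\bibitem{PP}
S.~Pednekar and S.~Podder.
On the approximate non-deterministic degree of total Boolean functions.
arXiv:2605.23336, 2026.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
Expander codes.
\emph{IEEE Transactions on Information Theory}, 42(6):1710--1722, 1996.

\bibitem{dW}
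R.~de~Wolf.
Nondeterministic quantum query and communication complexities.
\emph{SIAM Journal on Computing}, 32(3):681--699, 2003.

\end{thebibliography}

\end{document}
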